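\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\mg}{\operatorname{mag}}
\newcommand{\Per}{\operatorname{Per}}
\renewcommand{\epsilon}{\varepsilon}

\title[The isoperimetric inequality for magnitude]{The isoperimetric inequality for magnitude in the semiclassical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every dimension $n\geq 2$, and for every volume above a threshold depending only on $n$, balls are the only minimizers of magnitude among all compact subsets of $\R^n$ of that volume. The excess magnitude controls the square of the distance to a ball, with optimal exponents. As a consequence, the magnitude function distinguishes balls from all other compact sets. Magnitude is a capacity for an operator of order $n+1$, nonlocal when $n$ is even, for which rearrangements and the maximum principle are unavailable. We replace them by a Wiener--Hopf inequality on the line that holds for arbitrary measurable sets.
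\end{abstract}

\maketitle

\section{Introduction}

Magnitude is an invariant of metric spaces, introduced by Leinster \cite{leinster}, which counts the effective number of points in a space. For subsets of Euclidean space its geometric content has mainly been studied through asymptotic expansions, for one smooth domain at a time. In this article we solve the isoperimetric problem for magnitude in the semiclassical regime, that is, for all sufficiently large volumes. The solution holds in every dimension, and the competitors are arbitrary compact sets.

Let $X\subseteq\R^n$ be compact, with $n\geq2$. The reciprocal of its magnitude $\mg(X)$ is the infimum of $\iint \e^{-|x-y|}\,\rd\nu(x)\rd\nu(y)$ over signed measures $\nu$ of total mass one on $X$. The magnitude function is $\mathcal M_X(R):=\mg(RX)$. Meckes \cite{meckes} proved, see also \cite[Section 1.1]{bc}, that
\begin{equation}\label{meckes}
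n!\,\omega_n\mg(X)=\min\big\{\|(1-\Delta)^{\mu/2}h\|_{L^2(\R^n)}^2:\ h=1\text{ on }X\big\},\qquad \mu:=\frac{n+1}{2},
\end{equation}
where $\omega_n$ is the volume of the unit ball $B$. The minimizer solves an exterior Dirichlet problem of order $n+1$, which is nonlocal if $n$ is even.

Leinster's inequality $n!\,\omega_n\mg(X)\geq|X|$ bounds magnitude from below by volume, and Barcel\'o and Carbery \cite[Theorem 1]{bc} showed that $n!\,\omega_nR^{-n}\mathcal M_X(R)\to|X|$ as $R\to\infty$. The search for the lower order terms was driven by a conjecture of Leinster and Willerton \cite{lw}. When $X$ is a smooth domain there is a complete asymptotic expansion
\begin{equation}\label{expansion}
n!\,\omega_n\mathcal M_X(R)\sim|X|R^n+\mu\Per(X)R^{n-1}+\sum_{k\geq2}c_k(X)R^{n-k},\qquad R\to\infty .
\end{equation}
This is due to Gimperlein and Goffeng \cite{gg} for odd $n$, and to Gimperlein, Goffeng and Louca for all $n$; see \cite[Theorem 1.4]{ggl} and \cite[Theorem 2.1]{ggl2}.

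By \eqref{expansion} and the classical isoperimetric inequality, a smooth domain $X$ which is not a ball has larger magnitude than the ball of the same volume once $R$ exceeds some number $R(X)$. In particular, the magnitude function determines balls among smooth domains \cite[Proposition 3.3]{ggl2}. Since $R(X)$ depends on $X$, this does not identify the minimizer at any fixed volume. At a fixed scale a competitor may have holes, spikes or oscillations of size $1/R$ or smaller, about which \eqref{expansion} says nothing. Moreover, magnitude is not continuous in the Hausdorff distance \cite[Example 2.3]{ggl2}.

For capacities defined by Sobolev norms of order at most one, the minimality of balls follows from symmetrization \cite{ps,watanabe,betsakos,mendez}, and in the Newtonian case it is known in sharp quantitative form \cite{dmm}. In \eqref{meckes} the order is $\mu\geq3/2$, so the energy space is not preserved by truncation or rearrangement. The same obstacle is familiar from Rayleigh's conjecture for the clamped plate, which concerns an operator of order four. That conjecture was proved in dimensions two and three in \cite{nad,ab}, and proofs in dimensions four and five have appeared only recently \cite{dsz,suragan}.

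The work closest to ours in method concerns the minimality of balls for nonlocal perimeters and for nonlocal perturbations of the perimeter \cite{km,ffmmm,pegon,mp}. There one shows that minimizers exist and are nearly spherical, and concludes by a second order argument going back to Fuglede \cite{fuglede}. We borrow from these papers and from \cite{fmp} the sequence of steps: closeness to a ball in measure, truncation, and the spectral gap of the sphere. However, we have no regularity theory for a free boundary problem of order $n+1$ at our disposal, so each step has to be carried out for arbitrary compact sets.

\subsection{Main results}
For a compact set $X$ of positive volume, let $r(X)$ be the radius of a ball of the same volume. We measure the distance from $X$ to a ball by the asymmetry
$$\alpha(X):=\min_{x\in\R^n}\frac{|X\triangle(x+r(X)B)|}{|X|}.$$

\begin{thm}\label{main}
For every $n\geq2$ there are $R_0,c>0$ with the following property. If $X\subseteq\R^n$ is compact and has the volume of the unit ball $B$, then
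\begin{equation}\label{mainineq}
\mathcal M_X(R)\geq\mathcal M_B(R)+c\,R^{n-1}\alpha(X)^2\qquad\text{for all }R\geq R_0 .
\end{equation}
If $\mathcal M_X(R)=\mathcal M_B(R)$ for a single $R\geq R_0$, then $X$ is a translate of $B$.
\end{thm}

Theorem \ref{main} is proven in Section \ref{sec:proof}. Applying \eqref{expansion} to ellipsoids of small eccentricity shows that neither exponent in \eqref{mainineq} can be improved. The theorem gives the optimal form of Leinster's inequality at large volume. For instance, together with the expansion for the disk in \cite[Theorem 1.1]{ggl2}, it shows that the least magnitude of a compact planar set of area $\pi r^2$ is $\frac12r^2+\frac32r+\frac98+O(r^{-1})$. It also removes all regularity assumptions from the inverse problem for balls.

\begin{cor}\label{drum}
Let $X\subseteq\R^n$ be compact. If $\mathcal M_X(R)=\mathcal M_B(R)+o(R^{n-1})$ as $R\to\infty$, then $X$ is the union of a translate of $B$ and a null set. If $\mathcal M_X=\mathcal M_B$, then $X$ is a translate of $B$.
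\end{cor}

We expect balls to minimize magnitude at every volume. This is not proven here: the argument needs $R$ to be large, and it gives no explicit value for $R_0$.

The main tool is Lemma \ref{line}. It extends the Wiener--Hopf solution of the Dirichlet problem on a half-line \cite{eskin,grubb}, which underlies \eqref{expansion}, to an inequality for any measurable subset of the line, with a remainder that detects the failure of the set to be a half-line. In Section \ref{sec:shell} we apply it along parallel lines, and reduce Theorem \ref{main} to sets whose boundary lies in a thin spherical shell. In Section \ref{sec:polar} we apply it along the rays from the center, where we compare with the exact potentials of balls rather than with their asymptotic expansions. This makes all errors proportional to the deviation from a ball, however small that deviation is. Section \ref{sec:proof} then extracts from the competitor a function on the sphere to which the spectral gap applies. Two operator estimates are proven in Appendix \ref{app}.

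\subsection{Notational conventions}
Functions are real valued unless stated otherwise. We write $B_r$ for the closed ball of radius $r$ centered at the origin, $|\cdot|$ for Lebesgue measure and $\Per$ for perimeter. We set $P:=1-\Delta$ on $\R^n$ and $A_0:=1-\partial^2$ on $\R$. The Sobolev inner products are $\langle f,g\rangle_s=\langle P^sf,g\rangle$ on $\R^n$ and $\langle A_0^sf,g\rangle$ on $\R$, with norms $\|\cdot\|_s$. The Schwartz kernels of $P^s$ and $A_0^s$ are smooth off the diagonal and decay exponentially. The positive constants $c,C$ depend only on $n$ unless stated otherwise.

For $K\subseteq\R^n$ compact, we write $\Cp(K):=n!\,\omega_n\mg(K)$ and call the minimizer $h$ in \eqref{meckes} the potential of $K$. It is orthogonal in $H^\mu$ to all functions vanishing on $K$. The potential of $B_a$ is radial and is denoted by $h_a$. We put
$$F(r):=\Cp(B_r),\qquad\delta(K):=\Cp(K)-F(r(K)).$$

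On the line we write $T_s:=(1+\partial)^s$ and $T:=T_\mu$, so that $\|T_sf\|_0=\|f\|_s$. The operators $T_s$ are causal: they preserve vanishing on any half-line $(-\infty,a)$. Their adjoints preserve vanishing on $(a,\infty)$. For $s>0$ the operator $T_{-s}$ is convolution with $k_s(x):=x_+^{s-1}\e^{-x}/\Gamma(s)$. We abbreviate $T^{-*}:=(T^*)^{-1}$.

\section{Large balls and subsets of the line}

This section contains two ingredients that are used throughout: the concavity of the magnitude of a large ball as a function of its volume, and the inequality on the line.

\subsection{The magnitude of a large ball}

\begin{lem}\label{ball}
Write $F(r)=\Phi(\omega_nr^n)$. Then $\Phi$ is smooth, and as $r\to\infty$
$$\Phi'(\omega_nr^n)=1+\frac{\mu(n-1)}{r}+O(r^{-2}),\qquad\Phi''(\omega_nr^n)=-\frac{\mu(n-1)}{n\omega_nr^{n+1}}+O(r^{-n-2}).$$
\end{lem}

\begin{proof}
It suffices to show that \eqref{expansion} for $X=B$ can be differentiated twice. For $|\arg z|\leq\pi/(4\mu)$, the form $\langle(z-\Delta)^\mu f,g\rangle$ on complex valued functions is bounded and coercive with respect to the same form at $|z|$, uniformly in $z$. By the Lax--Milgram theorem, the exterior Dirichlet problem for $(z-\Delta)^\mu$ with data $1$ on $B$ has a solution depending holomorphically on $z$. Its energy is holomorphic in $z$ and bounded by $C$ times the energy at $|z|$. At $z=r^2$ this energy equals $rF(r)$. Thus $F$ extends holomorphically to a sector, with $|F(r)|\leq C|r|^n$ for $|r|\geq1$. Cauchy's estimates give $F'''(r)=O(r^{n-3})$.

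Let $f$ be $F$ minus the first six terms of its expansion. Then $f=O(r^{n-6})$ and $f'''=O(r^{n-3})$. Interpolation on $[r,2r]$ yields $f'=O(r^{n-5})$ and $f''=O(r^{n-4})$.
\end{proof}

\subsection{A Wiener--Hopf inequality for measurable sets}
If $E\subseteq\R$ is a half-line $(-\infty,a]$, causality shows that among the functions $f$ agreeing with $T^{-1}b$ on $E$, the one of least $H^\mu$-norm is given by $Tf=b1_E$. The next lemma says that $\int_Eb^2$ remains a lower bound for every set $E$. For even $n$ the proof uses the Beurling--Deny truncation inequality, after the integer part of $T$ has been split off.

\begin{lem}\label{line}
There are $\kappa,c>0$ such that the following holds. Let $b:\R\to(0,\infty)$ be locally Lipschitz with $|b'|\leq\kappa b$, let $E\subseteq\R$ be measurable, and let $f\in H^\mu(\R)$ equal $T^{-1}b$ almost everywhere on $E$. Then $D:=\|f\|_\mu^2-\int_Eb^2$ satisfies
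$$D\geq\frac12\|Tf-b1_E\|_0^2\qquad\text{and}\qquad D\geq c\iint_{0<y-x<1}1_{E^c}(x)1_E(y)\,b(x)^2\,\rd x\rd y .$$
\end{lem}

\begin{proof}
Write $\mu=m+\sigma$ with $m\in\N$ and $\sigma\in\{\frac12,1\}$. Put $v:=T_mf\in H^\sigma$ and $v_0:=k_\sigma*b$. The operator $T_m$ is differential, and the derivative of an $H^1_{\rm loc}$-function vanishes almost everywhere on its zero set. Hence $v=v_0$ almost everywhere on $E$. We claim that there is a $v^\flat\in H^\sigma$, equal to $v_0$ almost everywhere on $E$, such that $g:=T_\sigma v^\flat$ satisfies
\begin{equation}\label{flat}
g\geq b\ \text{ a.e. on }E,\qquad\|Tf\|_0^2\geq\|g\|_0^2+\|Tf-g\|_0^2 .
\end{equation}
If $\sigma=1$ we take $v^\flat=v$.

If $\sigma=\frac12$ we take $v^\flat:=\min(v,v_0)$ and $v^\sharp:=v-v^\flat=(v-v_0)_+$. These functions belong to $H^{1/2}$, because $|v_0'|\leq\kappa v_0$ and $0<v_0<v$ wherever $v^\sharp>0$. We use the formula
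\begin{equation}\label{marchaud}
T_{1/2}z(x)=z(x)+\frac1{2\sqrt\pi}\int_0^\infty\big(z(x)-z(x-t)\big)t^{-3/2}\e^{-t}\,\rd t,
\end{equation}
in which the integral converges at $t=0$ in the sense of $L^2_{\rm loc}$. Applied to $z=v_0-v^\flat$, which is nonnegative and vanishes on $E$, it gives $b-g\leq0$ on $E$. The reflection of \eqref{marchaud} shows that $A_0^{1/2}v_0=T_{1/2}^*b\geq0$ if $\kappa$ is small. The kernel of $A_0^{1/2}$ is negative off the diagonal, and the nonnegative functions $z$ and $v^\sharp$ have product zero. Therefore $\langle z,v^\sharp\rangle_{1/2}\leq0$, and
$$\langle v^\flat,v^\sharp\rangle_{1/2}\geq\int v^\sharp A_0^{1/2}v_0\geq0 .$$
The integral converges since $v^\sharp v_0\leq v^2$. This proves \eqref{flat}.

Set $Q:=g^2-b^21_E$. By \eqref{flat} we have $Q\geq(g-b1_E)^2$ and $D\geq\int Q+\|Tf-g\|_0^2$, which gives the first inequality. For the second, note that $k_\sigma*(g-b)=v^\flat-v_0$ vanishes almost everywhere on $E$, and that $2b(g-b)\leq g^2-b^2=Q-b^21_{E^c}$. Hence
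$$k_\sigma*(b1_{E^c})\leq k_\sigma*(Q/b)\quad\text{a.e. on }E .$$
We multiply by $b$ and integrate over $E$. The right hand side becomes at most $C\int Q\leq CD$. The left hand side dominates the double integral in the statement, because $k_\sigma\geq c$ on $(0,1)$.
\end{proof}

\section{Reduction to a thin shell}\label{sec:shell}

We shall prove \eqref{mainineq} by contradiction. In this section we show that a sequence of counterexamples can be modified so that their boundaries lie close to spheres.

\begin{deef}
A sequence of compact sets $K_j\subseteq\R^n$ is \emph{bad} if $R_j:=r(K_j)\to\infty$ and
$$\delta(K_j)<\epsilon_jR_j^{n-1}\alpha(K_j)^2$$
for some positive numbers $\epsilon_j\to0$.
\end{deef}

By scaling, \eqref{mainineq} holds for some $R_0$ and $c$ if there is no bad sequence. We drop the index $j$, and $o(\cdot)$ refers to the limit along the sequence. If $h$ is the potential of $K$ in a bad sequence, then \eqref{expansion} for the ball gives
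\begin{equation}\label{apriori}
\|h-1_K\|_0^2+\|\nabla h\|_{\mu-1}^2\leq\Cp(K)-|K|\leq(\mu+o(1))\Per(B_R).
\end{equation}

\subsection{Closeness in measure}

\begin{lem}\label{close}
After translations, a bad sequence satisfies $|K\triangle B_R|=o(R^n)$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$; in this proof $C_\epsilon$ may depend on $\epsilon$. Choose finitely many unit vectors $e_i$ whose convex hull contains $B_{1-\epsilon}$ in its interior. There are smooth, strictly positive functions $\lambda_i$ on $B_{1-\epsilon}$ with $\sum\lambda_i(v)=1$ and $\sum\lambda_i(v)e_i=v$: such functions exist locally and can be patched by a partition of unity.

Let $\zeta_\ell$ be a radial mollifier at scale $\ell:=R^{3/4}$. Let $Y$ be a compactly supported vector field with $|Y|\leq1$, and put $Z:=(1-\epsilon)Y*\zeta_\ell$ and $\chi_i:=\lambda_i(Z)^{1/2}$. The $\chi_i$ are bounded below, and their derivatives of order $k$ are $O(\ell^{-k})$, uniformly in $Y$. Since $\sum\chi_i^2=1$, we have $\sum\chi_iP^\mu\chi_i-P^\mu=\frac12\sum[\chi_i,[P^\mu,\chi_i]]$. Hence
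$$\|h\|_\mu^2\geq\sum_i\|\chi_ih\|_\mu^2-C_\epsilon\ell^{-2}\|h\|_\mu^2 .$$
As $1+|\xi|^2\geq1+(e_i\cdot\xi)^2$, the term $\|\chi_ih\|_\mu^2$ dominates the integral of the squared $H^\mu(\R)$-norms of $\chi_ih$ over the lines parallel to $e_i$. On each line we apply Lemma \ref{line} with $b=T\chi_i=\chi_i+\mu\,\partial_{e_i}\chi_i+O(\ell^{-2})$. Summing over $i$, we obtain
$$\Cp(K)\geq\sum_i\int_K\big(\chi_i^2+\mu\,\partial_{e_i}\chi_i^2\big)-C_\epsilon\ell^{-2}R^n=|K|+\mu\int_K\operatorname{div}Z-o(R^{n-1}).$$
We take the supremum over $Y$, use \eqref{apriori}, and recall that $\epsilon$ is arbitrary. It follows that $f:=1_K*\zeta_\ell$ satisfies $\int|\nabla f|\leq(1+o(1))\Per(B_R)$.

By \eqref{apriori}, the function $g:=\min(h^2,1)$ has $\|g-1_K\|_{L^1}\leq CR^{n-1}$ and $\int|\nabla g|\leq2\int_{K^c}|h||\nabla h|\leq CR^{n-1}$. Therefore $\|f-1_K\|_{L^1}\leq C\ell R^{n-1}=o(R^n)$. By the coarea formula, some superlevel set $E$ of $f$ satisfies both $|E\triangle K|=o(R^n)$ and $\Per(E)\leq(1+o(1))\Per(B_R)$. The quantitative isoperimetric inequality \cite{fmp}, $\Per(E)\geq(1+c\,\alpha(E)^2)\Per(B_{r(E)})$, completes the proof.
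\end{proof}

\subsection{Truncation}
We put $\Psi(t):=\min(t,t^{1-1/n})$, which is increasing and subadditive. The following two estimates are versions of the Modica--Mortola trick \cite{modica}.

\begin{lem}\label{mm}
Let $f\in H^\mu(\R^n)$ and let $S\subseteq\R^n$ have finite measure.
\begin{enumerate}
\item If $f=1$ on $S$, then $\|f\|_\mu^2-|S|\geq c\,\Psi(\|f\|_\mu^2)$.
\item If $f=0$ off $S$, then $\|f\|_\mu^2-2\int f+|S|\geq c\,\Psi(\|f\|_\mu^2+|S|)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call the left hand side $I$. In case (1), the Sobolev inequality gives
$$I\geq\int_{S^c}f^2+\int|\nabla f|^2\geq\int|\nabla\min(f^2,1)|\geq c|S|^{1-1/n},$$
and $\Psi(I+|S|)\leq I+|S|^{1-1/n}$. In case (2), we have $I=\int_S(1-f)^2+\|f\|_\mu^2-\|f\|_0^2$. With $S':=\{f\geq\frac12\}$ we find $I\geq c\int|\nabla\min(f_+,\frac12)|\geq c|S'|^{1-1/n}$ and $\|f\|_\mu^2+|S|\leq C(I+|S'|)$.
\end{proof}

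\begin{prop}\label{shell}
If there is a bad sequence, then there is one whose members have their barycenter at the origin and satisfy
\begin{equation}\label{inshell}
B_{(1-\eta)R}\subseteq K\subseteq B_{(1+\eta)R},\qquad\text{where }\eta\to0\text{ and }\eta R\to\infty .
\end{equation}
\end{prop}

\begin{proof}
By a diagonal argument it suffices to achieve the inclusions for each fixed small $\eta>0$. Moving the barycenter to the origin afterwards only replaces $\eta$ by $C\eta$. We start from a sequence as in Lemma \ref{close}.

We say that $K'$ \emph{improves} $K$ if $v:=|K\triangle K'|=o(R^n)$ and $\delta(K')\leq\delta(K)-cv/R$. In this case $r(K')/R\to1$ and $\alpha(K)\leq\alpha(K')+Cv/R^n$, so the sets $K'$ again form a bad sequence.

Let $(\phi_j)_{j\geq0}$ be a radial partition of unity with $\phi_j$ supported in $\{j-1\leq|x|\leq j+1\}$. For $a\in\N$, let $\chi_a$ be a cut-off function equal to $1$ on $B_a$ and supported in $B_{a+1}$. We take all derivatives of these functions to be uniformly bounded. Then $\|f\|_\mu^2$ is comparable to $\sum_j\|\phi_jf\|_\mu^2$. The pairing $\langle\chi_a\phi_if,(1-\chi_a)\phi_jf\rangle_\mu$ vanishes unless $i\leq a+1$ and $j\geq a$. By the decay of the kernel of $P^\mu$, it is at most $C\e^{-|i-j|/2}\|\phi_if\|_\mu\|\phi_jf\|_\mu$ in absolute value. Hence
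\begin{equation}\label{cross}
|\langle\chi_af,(1-\chi_a)f\rangle_\mu|\leq C\sum_j\e^{-|j-a|/2}\|\phi_jf\|_\mu^2 .
\end{equation}

\emph{Step 1: the exterior.} Let $h$ be the potential of $K$, and set
$$m_a:=\sum_j\e^{-|j-a|/2}\|\phi_jh\|_\mu^2,\qquad s_a:=\sum_{a'\geq a}m_{a'} .$$
We consider integers $a\in[(1+\eta/2)R,(1+\eta)R]$. By \eqref{apriori} and Lemma \ref{close} we have $s_a=o(R^n)$. With $f:=(1-\chi_a)h$ we have $s_a\leq C(\|f\|_\mu^2+m_a)$.

Let $K':=K\cap B_a$ and $S:=K\setminus B_{a+1}$. Then $v=|K\setminus K'|$ satisfies $v\leq Cs_a$ and $v\leq|S|+Cm_a$. The competitor $\chi_ah$ and \eqref{cross} give $\Cp(K')\leq\Cp(K)-\|f\|_\mu^2+Cm_a$. Lemma \ref{ball} gives $F(R)-F(r(K'))\leq(1+C/R)v$. We now apply Lemma \ref{mm}(1) and use that $s_a/R=o(\Psi(s_a))$. The result is
\begin{equation}\label{gain}
\delta(K')\leq\delta(K)-c\,\Psi(s_a)+Cm_a .
\end{equation}
If $Cm_a\leq\frac c2\Psi(s_a)$ for some $a$, then $K'$ improves $K$ and we replace $K$ by $K'$. Otherwise $s_{a+1}=s_a-m_a\leq s_a-c\,\Psi(s_a)$ for every $a$ in the range. Then $s_a^{1/n}$ drops by a fixed amount at each step as long as $s_a\geq1$, which can last only $o(R)$ steps. After that $s_a$ decays geometrically. So $s_a\leq\e^{-c\eta R}$ at the end of the range. The Sobolev embedding shows that $|h|<1$ outside $B_{(1+\eta)R}$. In both cases we have arranged that $K\subseteq B_{(1+\eta)R}$.

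\emph{Step 2: the interior.} Let $h$ be the potential of the new set $K$, let $u:=1-h$, and redefine
$$m_a:=\sum_j\e^{-|j-a|/2}\Big(\|\phi_ju\|_\mu^2+\int_{K^c}\phi_j\Big),\qquad s_a:=\sum_{0\leq a'\leq a}m_{a'} ,$$
for integers $a\in[(1-\eta)R+3,(1-\eta/2)R]$. Again $s_a=o(R^n)$. With $f:=\chi_au$ and $S:=B_{a+1}\setminus K$ we have $s_a\leq C(\|f\|_\mu^2+|S|+m_a)$.

Let $K':=K\cup B_a$, so that $|S|-Cm_a\leq v\leq Cs_a$. The function $h+f$ equals $1$ on $K'$. Since $P^\mu1=1$,
$$\|h\|_\mu^2-\|h+f\|_\mu^2=\|f\|_\mu^2-2\int f+2\langle\chi_au,(1-\chi_a)u\rangle_\mu .$$
Also $F(r(K'))-F(R)\geq v$ by Lemma \ref{ball}. Hence \eqref{cross} and Lemma \ref{mm}(2) give \eqref{gain} once more. Arguing as before with $a$ decreasing, either some $K'$ improves $K$ and we are done, or $s_a\leq\e^{-c\eta R}$ at the lower end of the range.

\emph{Step 3: very small holes.} In the remaining case we use a De Giorgi iteration. Put $r_k:=(1-\eta)R+2^{-k}$. Let $\zeta_k$ be a cut-off function equal to $1$ on $B_{r_k}$, supported in $B_{r_k+2^{-k-1}}$, whose derivatives of order $l$ are $O(2^{kl})$. Set
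$$y_k:=\|\zeta_ku\|_\mu^2,\qquad v_k:=|B_{r_k}\setminus K| .$$
Then $y_0\leq C\e^{-c\eta R}$. The function $\zeta_ku$ vanishes on $K$ and is therefore orthogonal to $h$. So $\Cp(K\cup B_{r_k})\leq\Cp(K)+y_k$. If $y_k\leq v_k/2$ for some $k$, then $K\cup B_{r_k}$ improves $K$. We may thus assume that $v_k\leq2y_k$ for all $k$.

Write $\zeta:=\zeta_{k+1}$. Orthogonality of $\zeta^2u$ and $h$ gives
$$y_{k+1}=\int\zeta^2u+\langle\zeta u,[P^\mu,\zeta]\zeta_ku\rangle-\langle\zeta^2u,P^\mu(1-\zeta_k)u\rangle .$$
The commutator has order $2\mu-1$. The supports of $\zeta$ and $1-\zeta_k$ are at distance at least $2^{-k-2}$, and $\|u\|_{L^\infty}\leq CR^{n/2}$. Hence
$$y_{k+1}\leq C^{k+1}\big(R^{n/2}\|\zeta u\|_{L^1}+y_k^{1/2}\|\zeta u\|_{\mu-1}\big).$$
Since $\zeta u$ vanishes outside a set of measure $v_k$, the Faber--Krahn inequality gives $\|\zeta u\|_0\leq Cv_k^{1/n}y_{k+1}^{1/2}$. It follows that $\|\zeta u\|_{L^1}\leq Cv_k^{1/2+1/n}y_{k+1}^{1/2}$ and, by interpolation, that $\|\zeta u\|_{\mu-1}\leq Cv_k^{1/(n\mu)}y_{k+1}^{1/2}$. As long as $y_k\leq1$, we conclude that
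$$y_{k+1}\leq C^{k+1}R^n\,y_k^{1+2/(n\mu)} .$$
Because $y_0$ is exponentially small in $R$, this forces $y_k\to0$. Hence $v_k\to0$, and the closed set $K$ contains $B_{(1-\eta)R}$.
\end{proof}

\section{The energy in polar coordinates}\label{sec:polar}

In this section $R$ is large, $\eta$ is small and $\eta R\geq1$. The constants do not depend on $R$ or $\eta$. We split the energy into a radial and an angular part and estimate both.

Put $q(r):=r^{(n-1)/2}$ and $c_n:=(n-1)(n-3)/4\geq-1/4$. Let $Y$ be a spherical harmonic with $-\Delta_{S^{n-1}}Y=LY$. On functions of the form $q(r)^{-1}f(r)Y(\theta)$, the operator $P$ acts as a self-adjoint realization of
$$P_L=1-\partial^2+(L+c_n)r^{-2}\quad\text{in }L^2(0,\infty).$$
We define the radial energy by $N(f):=\langle P_0^\mu(qf),qf\rangle$. Thus $N(h_a)=F(a)/(n\omega_n)$.

To compare $P_L$ with operators on the line, fix a smooth positive function $w_1$ which is constant on $(-\infty,1/16]$ and equals $1/r$ on $[1/8,\infty)$. We set
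$$w(r):=R^{-1}w_1(r/R),\qquad A_t:=1-\partial^2+tw^2\quad\text{in }L^2(\R),\qquad t\geq-\tfrac14 .$$
Then $P_L$ and $A_{L+c_n}$ have the same coefficients for $r\geq R/8$. We also fix a cut-off function $\chi(r)=\chi_1(r/R)$ that vanishes for $r\leq R/4$ and equals $1$ for $r\geq R/3$.

\subsection{The angular energy}

\begin{prop}\label{angular}
Let $h\in H^\mu(\R^n)$ equal $1$ on $B_{R/2}$, and write $h^\theta(r):=h(r\theta)$. Then $N(h^\theta)<\infty$ for almost every $\theta$, and
$$\mathcal A(h):=\|h\|_\mu^2-\int_{S^{n-1}}N(h^\theta)\,\rd\theta\geq\Big(\mu-\frac CR\Big)\int_{S^{n-1}}\big\|w\,T_{\mu-1}(q\nabla_\theta h^\theta)\big\|_0^2\,\rd\theta .$$
\end{prop}

\begin{proof}
By Lemma \ref{slow}, the form $\langle A_t^\nu f,f\rangle$ is increasing in $t$ for $\nu=\mu-1$, and $A_{-1/4}^{\mu-1}\geq(1-C/R)A_0^{\mu-1}$. The same lemma with $\nu=\mu$ then gives
$$\frac{\rd}{\rd t}\langle A_t^\mu f,f\rangle\geq\Big(\mu-\frac CR\Big)\|wf\|_{\mu-1}^2\geq\Big(\mu-\frac{C'}R\Big)\|wT_{\mu-1}f\|_0^2 ,$$
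and we integrate from $c_n$ to $L+c_n$. If $f$ is supported in $[R/2,\infty)$ and $L\geq1$, the errors in Lemma \ref{wave} can be absorbed in the middle expression. We obtain
$$\langle P_L^\mu f,f\rangle-\langle P_0^\mu f,f\rangle\geq\Big(\mu-\frac CR\Big)L\,\|wT_{\mu-1}f\|_0^2 .$$
Now expand $h=\sum_Yh_Y(r)Y(\theta)$ in an orthonormal basis of spherical harmonics. For nonconstant $Y$, the coefficient $h_Y$ is supported in $[R/2,\infty)$. We apply the last inequality to $f=qh_Y$ and sum over $Y$. Parseval's identity in the Hilbert space with norm $N^{1/2}$ gives $\sum_YN(h_Y)=\int N(h^\theta)\,\rd\theta$.
\end{proof}

\subsection{Wiener--Hopf factorization at a sphere}
The next lemma describes the exact potential of a ball in terms of the flat operator $T$.

\begin{lem}\label{factor}
For $a\in[3R/4,5R/4]$ there is a positive $C^1$-function $b_a$ on $[R/2,\infty)$ such that
\begin{equation}\label{wh}
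T\big(q(1-h_a)\big)=b_a1_{(a,\infty)}\ \text{ on }\R,\qquad T^{-*}P_0^\mu(qh_a)=b_a1_{(R/2,a)}\ \text{ on }(R/2,\infty).
\end{equation}
It satisfies $b_a-T(\chi q)\in L^2(R/2,\infty)$ and
\begin{equation}\label{bbounds}
|b_a/q-1|\leq CR^{-1},\qquad|(b_a/q)'|\leq CR^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal K:=A_{c_n}^\mu-A_0^\mu$. We integrate the formula of Lemma \ref{slow} over $t$ between $0$ and $c_n$, and use that $w=O(R^{-1})$ while its derivatives are $O(R^{-2})$. This shows that $\mathcal K$ has order $2\mu-2$ and norm $O(R^{-2})$, and that
\begin{equation}\label{K}
T^{-*}\mathcal KT^{-1}=c_n\mu\,wA_0^{-1}w+\mathcal R,\qquad\|\mathcal R\|_{L^2\to H^2}\leq CR^{-3}.
\end{equation}
Put $f:=\chi qh_a$, so that $\|f\|_\mu\leq CR^{n/2}$. Since $A_0^\mu=T^*T$, Lemma \ref{wave} gives on $(R/2,\infty)$
$$T^{-*}P_0^\mu(qh_a)=Tf+z,\qquad z=T^{-*}\mathcal Kf+O_{H^2}(\e^{-cR}).$$
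Here we used that $T^{-*}$ only involves values to the right of a given point. In particular, $\|z\|_{H^2(R/2,\infty)}\leq CR^{-3/2}q(R)$.

Define $b_a:=T(\chi q)+z$. Because $\chi q-f=q(1-h_a)$, we have
$$b_a=T^{-*}P_0^\mu(qh_a)+T\big(q(1-h_a)\big).$$
The first summand vanishes on $(a,\infty)$, since $P^\mu h_a$ is supported in $B_a$. The second vanishes on $(-\infty,a)$ by causality. Both are locally square integrable, and \eqref{wh} follows.

It follows in turn that $Tf=T(\chi q)$ on $(-\infty,a)$ and $Tf=-z$ on $(a,\infty)$. So $\|Tf\|_{L^\infty}\leq Cq(R)$. The operator $A_0^{-1}$ maps $L^\infty$ to $W^{1,\infty}$, and therefore \eqref{K} improves the estimate of $z$ to $|z|+|z'|\leq CR^{-2}q(R)$. Finally, $T(\chi q)=q+\mu q'+O(R^{-2}q)$ on $[R/2,\infty)$, with the same bound for the derivative of the error. This proves \eqref{bbounds}.
\end{proof}

We extend $b_a$ to $r<R/2$ by $b_a(r):=b_a(R/2)\e^{\kappa(r-R/2)}$. It then satisfies the hypothesis of Lemma \ref{line}.

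\subsection{The energy of a ray}
Write $E^a:=(-\infty,a]$. Let $E\subseteq\R$ be a closed set with $E^{(1-\eta)R}\subseteq E\subseteq E^{(1+\eta)R}$. We define its radius $\rho$ by $\int q^2(1_E-1_{E^\rho})=0$, and we put
$$J_a:=\int_{E\triangle E^a}|r-a|\,\rd r,\qquad p(t):=|\{x\notin E:\ x+t\in E\}|,\qquad\iota:=\int_0^1p(t)\,\rd t .$$

\begin{lem}\label{geometry}
We have $|E\triangle E^a|^2\leq4J_a$ for every $a$, and
$$J_\rho\leq C\eta^2R^2\iota,\qquad J_R\leq C\big(J_\rho+(\rho-R)^2\big),\qquad\int_0^\infty\e^{-t/2}p(t)\,\rd t\leq C\iota .$$
\end{lem}

\begin{proof}
The first inequality is clear, and together with the triangle inequality it gives the bound on $J_R$. The function $p$ is subadditive on $(0,\infty)$, so $p(t)\leq\frac2t\int_0^tp\leq4\iota$ for $t\in[\frac12,1]$. Hence $p(t)\leq8t\iota$ for $t\geq1$. This gives the last inequality. Since $p(t)=0$ for $t>2\eta R$, it also gives $\int_0^\infty p\leq C\eta^2R^2\iota$.

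The integral $\int_0^\infty p$ is the area of the set $\{(x,y):x<y,\ x\notin E,\ y\in E\}$. If $E^\rho\setminus E$ and $E\setminus E^\rho$ had equal length, this area would be exactly $J_\rho$. They do have equal length in the coordinate $r^n/(nR^{n-1})$, which is uniformly bi-Lipschitz on the shell. Therefore $J_\rho\leq C\int_0^\infty p$.
\end{proof}

Now let $f$ be a function on $(0,\infty)$ with $N(f)<\infty$ and $f=1$ on $E$. For $|a-R|\leq\eta R$ we define
$$g_a:=b_a-T\big(q(1-f)\big),\qquad D_a:=\|g_a\|_0^2-\int_Eb_a^2 .$$
The function $T^{-1}g_a=T^{-1}(b_a-T(\chi q))+\chi qf$ belongs to $H^\mu(\R)$ and equals $T^{-1}b_a$ on $E$. So Lemma \ref{line} yields
\begin{equation}\label{defect}
\|g_a-b_a1_E\|_0^2\leq2D_a,\qquad R^{n-1}\iota\leq CD_a .
\end{equation}

\begin{prop}\label{ray}
With $\Lambda_a:=b_a(a)^2/q(a)^2$, we have
\begin{equation}\label{rayid}
N(f)-N(h_a)=\big(1+O(R^{-2})\big)D_a+\Lambda_a\int q^2(1_E-1_{E^a})+O(R^{n-3}J_a).
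\end{equation}
In particular, $N(f)\geq N(h_\rho)+cR^{n-1}\iota$.
\end{prop}

\begin{proof}
The function $y:=q(f-h_a)$ is supported in $[(1-\eta)R,\infty)$, and $Ty=g_a-b_a1_{E^a}$ by \eqref{wh}. By Lemma \ref{wave} and the bound on $\mathcal K$,
$$\langle P_0^\mu y,y\rangle=\|Ty\|_0^2+O\big(R^{-2}\|y\|_{\mu-1}^2\big).$$
The second identity in \eqref{wh} gives $\langle P_0^\mu(qh_a),y\rangle=\int_{E^a}b_a\,Ty$. Completing the square, we find
\begin{align*}
N(f)-N(h_a)&=\|g_a\|_0^2-\int_{E^a}b_a^2+O\big(R^{-2}\|y\|_{\mu-1}^2\big)\\
&=D_a+\int b_a^2(1_E-1_{E^a})+O\big(R^{-2}\|y\|_{\mu-1}^2\big).
\end{align*}
By \eqref{bbounds}, replacing $b_a^2$ by $\Lambda_aq^2$ in the last integral causes an error $O(R^{n-3}J_a)$. Moreover, Young's inequality gives
$$\|y\|_{\mu-1}=\|k_1*Ty\|_0\leq\|g_a-b_a1_E\|_0+Cq(R)|E\triangle E^a| ,$$
so that $\|y\|_{\mu-1}^2\leq C(D_a+R^{n-1}J_a)$. This proves \eqref{rayid}.

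For $a=\rho$ the integral in \eqref{rayid} vanishes. Also $R^{n-3}J_\rho\leq C\eta^2D_\rho$ by Lemma \ref{geometry} and \eqref{defect}. Since $\eta$ is small, we get $N(f)-N(h_\rho)\geq D_\rho/2\geq cR^{n-1}\iota$.
\end{proof}

\section{Proof of the isoperimetric inequality}\label{sec:proof}

Suppose that there is a bad sequence, and take it as in Proposition \ref{shell}. Let $h$ be the potential of $K$. For $\theta\in S^{n-1}$ we apply the previous subsection to $f=h^\theta$ and
$$E=(-\infty,0]\cup\{r>0:\ r\theta\in K\}.$$
Thus $\rho$, $\iota$, $J_a$, $g_a$ and $D_a$ become functions of $\theta$. Unlabelled integrals of such functions are over $S^{n-1}$. We put
$$\varphi:=\frac{\rho}{R}-1,\qquad\epsilon^2:=\int\varphi^2,\qquad d:=R^{1-n}D_R .$$
Note that $|\varphi|\leq\eta$, so $\epsilon\to0$. The function $\varphi$ need not have any regularity. We first bound all quantities in terms of $\epsilon$, and then replace $\varphi$ by a function that can be differentiated.

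\subsection{The energy balance}
Since $\int(\rho^n-R^n)=0$, Taylor's formula and Lemma \ref{ball} give
$$\int\big(N(h_\rho)-N(h_R)\big)=-\Big(\frac{\mu(n-1)}2+o(1)\Big)R^{n-1}\epsilon^2 .$$
Together with Proposition \ref{ray} this yields
$$\delta(K)\geq\mathcal A(h)+cR^{n-1}\int\iota-\Big(\frac{\mu(n-1)}2+o(1)\Big)R^{n-1}\epsilon^2 .$$
On the other hand, Lemma \ref{geometry} shows that
\begin{equation}\label{asym}
\alpha(K)^2\leq CR^{-2}\int J_R\leq C\Big(\epsilon^2+\eta^2\int\iota\Big).
\end{equation}
The sequence is bad and $\mathcal A(h)\geq0$. We conclude that $\epsilon>0$ and
\begin{equation}\label{balance}
\mathcal A(h)\leq\Big(\frac{\mu(n-1)}2+o(1)\Big)R^{n-1}\epsilon^2,\qquad\int\iota\leq C\epsilon^2 .
\end{equation}
Next we integrate \eqref{rayid} with $a=R$ over the sphere. The term containing $\Lambda_R$ integrates to zero, and the left hand side integrates to $\delta(K)-\mathcal A(h)\leq CR^{n-1}\epsilon^2$. By \eqref{asym} and \eqref{balance},
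\begin{equation}\label{dbound}
\int d\leq C\epsilon^2 .
\end{equation}

The volume constraint gives $\int\varphi=O(\epsilon^2)$. The definition of $\rho$ implies that $\int r^n(1_E-1_{E^\rho})\,\rd r=O(R^{n-1}J_\rho)=O(R^{n+1}\iota)$. Since the barycenter of $K$ is the origin, we obtain
\begin{equation}\label{orth}
\int\varphi=O(\epsilon^2),\qquad\int\theta\,\varphi(\theta)\,\rd\theta=O(\epsilon^2).
\end{equation}

\subsection{A height function}
Write $b:=b_R$ and $\beta:=k_1*b$, so that $\beta+\beta'=b$. On the interval $I:=[(1-2\eta)R,(1+2\eta)R]$ we have $b/\beta=1+O(R^{-1})$. We introduce the coordinate $\tau$ on $I$ by $\rd\tau=(b/\beta)\,\rd r$ and $\tau(R)=0$, and we define
$$G:=1-\beta^{-1}T_{\mu-1}\big(q(1-h^\theta)\big).$$
Then $(1+\partial_r)(\beta G)=g_R$. By causality and \eqref{defect}, for almost every $\theta$,
\begin{equation}\label{ode}
\partial_\tau G+G=1_E+z,\qquad\|z\|_{L^2(I)}^2\leq Cd,\qquad G=1\text{ for }r\leq(1-\eta)R .
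\end{equation}
Put $\gamma(\theta):=\|\nabla_\theta G\|_{L^2(I,\rd\tau)}$. On $I$ we have $w^2\beta^2=(1+o(1))R^{n-3}$. So Proposition \ref{angular} and \eqref{balance} give
\begin{equation}\label{gamma}
\int\gamma^2\leq\Big(\frac{n-1}2+o(1)\Big)R^2\epsilon^2 .
\end{equation}

Fix a nondecreasing function $\Theta:\R\to[0,1]$ with $\Theta'\in C_c^\infty(0,1)$, $\Theta(0)=0$, $\Theta(1)=1$ and
$$\int_0^1\frac{\Theta'(s)^2}{s}\,\rd s\leq3 .$$
This is possible because $s^2$ gives the value $2$. We define the height function $M(\theta):=\int_I\Theta(G)\,\rd\tau$, which belongs to $H^1(S^{n-1})$.

\begin{lem}\label{height}
There is a number $M_0$ such that $\psi:=(M-M_0)/R$ satisfies $|\psi|\leq C\eta$ and
$$\|\psi-\varphi\|_{L^2(S^{n-1})}=o(\epsilon),\qquad|\nabla\psi|\leq\big(\sqrt3+C\sqrt d\big)\frac\gamma R .$$
\end{lem}

\begin{proof}
Let $G^0:=\min(1,\e^{\tau(\rho)-\tau})$. This is the solution to \eqref{ode} with $E^\rho$ in place of $E$ and $z=0$. Because $\eta R\to\infty$, we have $\int_I\Theta(G^0)\,\rd\tau=M_0+\tau(\rho)$ with $M_0$ independent of $\theta$, and $0\leq M_0\leq C\eta R$. The first claim follows since $0\leq M\leq C\eta R$. By \eqref{ode}, Lemma \ref{geometry} and \eqref{defect},
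$$\|G-G^0\|_{L^1(I)}\leq C|E\triangle E^\rho|+C\sqrt{\eta Rd}\leq C\eta R\sqrt d .$$
Also $\tau(\rho)=(1+O(R^{-1}))R\varphi$. Hence $|\psi-\varphi|\leq C\eta\sqrt d+C|\varphi|/R$, and \eqref{dbound} gives the second claim.

For the third claim, note that $|\nabla M|\leq\xi\gamma$ where $\xi:=\|\Theta'(G)\|_{L^2(I,\rd\tau)}$. Let $\Xi(s):=\int_0^s\Theta'(t)^2t^{-1}\,\rd t$, which takes values in $[0,3]$. We multiply \eqref{ode} by $\Xi'(G)$ and integrate over $I$. Since $\Xi'(s)\leq C(1-s)^2$ and $\Xi'\leq C\Theta'$, we get
$$\xi^2\leq3+\int_I\Xi'(G)(1_E+z)\,\rd\tau\leq3+C\int_{E\cap I}(1-G)^2\,\rd\tau+C\xi\sqrt d .$$
In the coordinate $\tau$ we have $1-G=k_1*(1_{E^c}-z)$ and $0\leq k_1*1_{E^c}\leq1$. Hence Lemma \ref{geometry} and \eqref{defect} give
$$\int_{E\cap I}(1-G)^2\,\rd\tau\leq C\int_0^\infty\e^{-t/2}p(t)\,\rd t+Cd\leq Cd .$$
Therefore $\xi\leq\sqrt3+C\sqrt d$.
\end{proof}

\subsection{The spectral gap}

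\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{height} we can write $\nabla\psi=V_1+V_2$ with $|V_1|\leq\sqrt3\gamma/R$ and $|V_2|\leq C\sqrt d\,\gamma/R$. From \eqref{gamma} and \eqref{dbound} we obtain
$$\|V_1\|_{L^2}^2\leq\Big(\frac32(n-1)+o(1)\Big)\epsilon^2,\qquad\|V_2\|_{L^1}\leq C\epsilon^2 .$$
Moreover, $\|\psi\|_{L^2}=(1+o(1))\epsilon$ and
$$\|\nabla(\psi^2)\|_{L^1}\leq2\|\psi\|_{L^2}\|V_1\|_{L^2}+2\|\psi\|_{L^\infty}\|V_2\|_{L^1}\leq C\epsilon^2 .$$
So both $\psi/\epsilon$ and $(\psi/\epsilon)^2$ are bounded in $W^{1,1}(S^{n-1})$, which embeds compactly in $L^1$. Along a subsequence, $\psi/\epsilon$ therefore converges in $L^2$ to a function $\psi_\infty$ of norm $1$.

Since $V_2/\epsilon\to0$ in $L^1$, the gradient of $\psi_\infty$ is the weak $L^2$-limit of $V_1/\epsilon$. Hence $\int|\nabla\psi_\infty|^2\leq\frac32(n-1)$. By \eqref{orth}, the function $\psi_\infty$ is orthogonal to the spherical harmonics of degrees $0$ and $1$, so $\int|\nabla\psi_\infty|^2\geq2n$. This contradiction shows that there is no bad sequence, and proves \eqref{mainineq}.

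If $\mathcal M_X(R)=\mathcal M_B(R)$ for some $R\geq R_0$, then $\alpha(X)=0$. After a translation, the closed set $K=RX$ contains $B_R$. By uniqueness of the minimizer in \eqref{meckes}, the potential of $K$ is $h_R$. After increasing $R_0$ if necessary, \eqref{wh} shows that $q(1-h_R)=k_\mu*(b_R1_{(R,\infty)})$, which is strictly positive for $r>R$. Hence $K=B_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{drum}]
By \cite[Theorem 1]{bc}, either hypothesis implies that $|X|=|B|$. Both statements now follow from Theorem \ref{main}.
\end{proof}

\begin{appendix}

\section{Powers of operators with slowly varying coefficients}\label{app}

We keep the notation $w$, $\chi$, $A_t$ and $P_L$ of Section \ref{sec:polar}. The estimates below have to be uniform in $t\geq-1/4$, because arbitrarily high spherical harmonics occur in Proposition \ref{angular}.

Let $\mathcal H^s$ be the scale of Hilbert spaces with norms $\|A_t^{s/2}f\|_0$. We write $O_k$ for an operator with norm at most $C/R$ from $\mathcal H^{s+k}$ to $\mathcal H^s$, uniformly in $t$ and for all $s$ in a fixed bounded range.

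\begin{lem}\label{slow}
Let $\nu$ be a positive multiple of $\frac12$. For $R$ large,
$$\frac{\rd}{\rd t}A_t^\nu=w\big(\nu A_t^{\nu-1}+O_{2\nu-2}\big)w .$$
Moreover, $\|wT_\nu f\|_0\leq(1+C/R)\|wf\|_\nu$.
\end{lem}

\begin{proof}
Write $A:=A_t$ and $U:=1+tw^2\geq\frac12$. For $j\geq1$ we have $|w^{(j)}|\leq C_jw/R$ and $|U^{(j)}|\leq C_jU/R$, uniformly in $t$. We expand $\langle A^kf,f\rangle$ and integrate by parts. Each term in which a derivative falls on $U$ gains a factor $1/R$, so for $k\in\N$
$$\|f\|_{\mathcal H^k}^2=\big(1+O(R^{-1})\big)\sum_{j=0}^k\binom kj\big\|U^{(k-j)/2}\partial^jf\big\|_0^2 .$$
By duality and interpolation, a first order differential operator whose coefficients are $O(R^{-1})$ with all their derivatives is therefore $O_1$. In particular, $w^{\pm1}Aw^{\mp1}=A+O_1$. For $\lambda\geq0$, the resolvent identity and a Neumann series give
$$w^{\pm1}(A+\lambda)^{-1}w^{\mp1}=(A+\lambda)^{-1}+(1+\lambda)^{-1}O_{-1}.$$

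Put $S:=A^{1/2}$. We insert the last identity in the formulas
$$S^{-1}=\frac1\pi\int_0^\infty\lambda^{-1/2}(A+\lambda)^{-1}\,\rd\lambda,\qquad\frac{\rd S}{\rd t}=\frac1\pi\int_0^\infty\lambda^{1/2}(A+\lambda)^{-1}w^2(A+\lambda)^{-1}\,\rd\lambda .$$
In the second integral the error terms are $\lambda^{1/2}(1+\lambda)^{-2}O_{-1}$, so both error integrals converge. We obtain
$$w^{\pm1}S^jw^{\mp1}=S^j+O_j\quad(j\geq-1),\qquad\frac{\rd S}{\rd t}=w\big(\tfrac12S^{-1}+O_{-1}\big)w .$$
The Leibniz rule for $A^\nu=S^{2\nu}$ now gives the first statement.

For the second, take $t=0$. The same resolvent argument, with $1+\partial$ in place of $A$, shows that $wT_\nu w^{-1}=T_\nu+O_\nu$. We apply this identity to $wf$.
\end{proof}

The second lemma uses finite propagation speed in the manner of \cite{cgt}. The errors in it vanish when $n$ is odd.

\begin{lem}\label{wave}
If $f\in H^\mu(\R)$ is supported in $[R/4,\infty)$, then, uniformly in $L$,
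$$\big|\langle P_L^\mu f,f\rangle-\langle A_{L+c_n}^\mu f,f\rangle\big|\leq C\e^{-cR}\|wf\|_0^2 .$$
If $f$ belongs to the form domain of $P_0^\mu$, then for every $k$
$$\big\|P_0^\mu f-A_{c_n}^\mu(\chi f)\big\|_{H^k(R/2,\infty)}\leq C_k\e^{-cR}\|f\|_0 .$$
\end{lem}

\begin{proof}
For $\lambda\geq3/4$ we have $\lambda^\mu=\int\mathsf k(s)\cos(s\sqrt{\lambda-1})\,\rd s$, where $\mathsf k$ is the convolution kernel of $A_0^\mu$. Split $\mathsf k=\mathsf k_0+\mathsf k_1$, where $\mathsf k_0$ is supported in $|s|<R/8$, and $\mathsf k_1$ is smooth, vanishes for $|s|<R/16$ and is $O(\e^{-|s|})$ with all its derivatives.

Consider the wave propagators $\cos(s\sqrt{P_L-1})$ and $\cos(s\sqrt{A_{L+c_n}-1})$. Their norms are at most $\e^{C|s|/R}$, and they agree on functions supported in $r\geq R/8+|s|$. Hence $\mathsf k_0$ does not contribute to the first difference. For each $s$, the difference of the propagators is symmetric, so its quadratic form only involves the restriction of $f$ to $r\leq R/8+|s|$. For $|s|\geq R/16$ this restriction has norm at most $C|s|\|wf\|_0$. Integrating against $\mathsf k_1$ proves the first estimate.

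In the second estimate $\mathsf k_0$ again contributes nothing on $(R/2,\infty)$, because $(1-\chi)f$ is supported in $r\leq R/3$. Integration by parts shows that $\int\mathsf k_1(s)\cos(s\sqrt{\lambda-1})\,\rd s=O(\e^{-cR}\lambda^{-j})$ for every $j$. The estimate follows from the spectral theorem and elliptic regularity on $(R/4,\infty)$, where the coefficients of both operators are uniformly bounded with all derivatives.
\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{ab} M. S. Ashbaugh, R. D. Benguria, \emph{On Rayleigh's conjecture for the clamped plate and its generalization to three dimensions}, Duke Math. J. 78 (1995), pp.~1--17.

\bibitem{bc} J. A. Barcel\'o, A. Carbery, \emph{On the magnitudes of compact sets in Euclidean spaces}, Amer. J. Math. 140 (2018), pp.~449--494.

\bibitem{betsakos} D. Betsakos, \emph{Symmetrization, symmetric stable processes, and Riesz capacities}, Trans. Amer. Math. Soc. 356 (2004), pp.~735--755.

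\bibitem{cgt} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), pp.~15--53.

\bibitem{dsz} G. Dai, Y. Sun, Y. Zhang, \emph{Rayleigh's conjecture for clamped plates in dimensions four and five}, arXiv:2611.29957.

\bibitem{dmm} G. De Philippis, M. Marini, E. Mukoseeva, \emph{The sharp quantitative isocapacitary inequality}, Rev. Mat. Iberoam. 37 (2021), pp.~2191--2228.

\bibitem{eskin} G. I. Eskin, \emph{Boundary value problems for elliptic pseudodifferential equations}, Translations of Mathematical Monographs 52, American Mathematical Society, Providence, 1981.

\bibitem{ffmmm} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), pp.~441--507.

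\bibitem{fuglede} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), pp.~619--638.

\bibitem{fmp} N. Fusco, F. Maggi, A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), pp.~941--980.

\bibitem{gg} H. Gimperlein, M. Goffeng, \emph{On the magnitude function of domains in Euclidean space}, Amer. J. Math. 143 (2021), pp.~939--967.

\bibitem{ggl} H. Gimperlein, M. Goffeng, N. Louca, \emph{Semiclassical analysis of a nonlocal boundary value problem related to magnitude}, arXiv:2201.11357.

\bibitem{ggl2} H. Gimperlein, M. Goffeng, N. Louca, \emph{The magnitude and spectral geometry}, arXiv:2201.11363.

\bibitem{grubb} G. Grubb, \emph{Fractional Laplacians on domains, a development of H\"ormander's theory of $\mu$-transmission pseudodifferential operators}, Adv. Math. 268 (2015), pp.~478--528.

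\bibitem{km} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}, Comm. Pure Appl. Math. 67 (2014), pp.~1974--1994.

\bibitem{leinster} T. Leinster, \emph{The magnitude of metric spaces}, Doc. Math. 18 (2013), pp.~857--905.

\bibitem{lw} T. Leinster, S. Willerton, \emph{On the asymptotic magnitude of subsets of Euclidean space}, Geom. Dedicata 164 (2013), pp.~287--310.

\bibitem{meckes} M. W. Meckes, \emph{Magnitude, diversity, capacities, and dimensions of metric spaces}, Potential Anal. 42 (2015), pp.~549--572.

\bibitem{mendez} P. J. M\'endez-Hern\'andez, \emph{An isoperimetric inequality for Riesz capacities}, Rocky Mountain J. Math. 36 (2006), pp.~675--682.

\bibitem{mp} B. Merlet, M. Pegon, \emph{Large mass rigidity for a liquid drop model in 2D with kernels of finite moments}, arXiv:2106.02442.

\bibitem{modica} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Rational Mech. Anal. 98 (1987), pp.~123--142.

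\bibitem{nad} N. S. Nadirashvili, \emph{Rayleigh's conjecture on the principal frequency of the clamped plate}, Arch. Rational Mech. Anal. 129 (1995), pp.~1--10.

\bibitem{pegon} M. Pegon, \emph{Large mass minimizers for isoperimetric problems with integrable nonlocal potentials}, arXiv:2003.01165.

\bibitem{ps} G. P\'olya, G. Szeg\H{o}, \emph{Isoperimetric inequalities in mathematical physics}, Annals of Mathematics Studies 27, Princeton University Press, Princeton, 1951.

\bibitem{suragan} D. Suragan, \emph{Rayleigh's conjecture in dimensions four and five}, arXiv:2611.11250.

\bibitem{watanabe} T. Watanabe, \emph{The isoperimetric inequality for isotropic unimodal L\'evy processes}, Z. Wahrsch. Verw. Gebiete 63 (1983), pp.~487--499.

\end{thebibliography}
\end{document}
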